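\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\rd}{\bR^d}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the sampling of diffraction patterns. If $f$ is supported in a
compact set $S\subseteq\rd$, how many samples of $|\hat f|$ per unit
volume determine $|\hat f|$ everywhere? For a cube the sampling theorem
requires $2^d|S|$. In 1998 Miao, Sayre, and Chapman counted equations
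and unknowns and proposed that any density above $2|S|$ should do, in
every dimension. We prove this criterion for objects on the continuum
and for random frequencies, namely for Poisson processes and for
arbitrarily small random perturbations of a lattice.

(a) On exact square grids the criterion fails up to the density $2^d|S|$.
On random sets of density below $2|S|$, a typical smooth object is almost
surely not determined.

(b) Above the density $2|S|$, the pattern of any given object is almost
surely determined among all objects supported in $S$. Above $4|S|$ one
random set serves for all objects at once.

We also show that $2|S|$ is the critical density for recovering all real
bandlimited functions of $d$ variables from unsigned random samples.
\end{abstract}

\title[Random Sampling of Diffraction Patterns]{Random Sampling of
Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
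\maketitle

\section{Introduction}

The phase problem of diffraction imaging asks for the recovery of an
object $f$ from the modulus of its Fourier transform
$\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}\,df(x)$. The only prior knowledge
is a compact set $S\subseteq\rd$ that contains the object, and the
pattern $|\hat f|$ is measured only on a discrete set $\Lambda$.

An object will be an element of $\cM(S)$, the space of finite complex
measures on $S$. This covers integrable functions as well as point
masses. We write $|S|$ for Lebesgue measure and
$$PW_S=\{\hat u : u\in L^2(S)\}$$
for the corresponding space of bandlimited functions.

The passage from the full pattern to the object is classical
\cite{hayes,stef,GKR}. Our concern is the passage from the samples to the
full pattern, that is, the implication
\begin{equation}\label{eq:1}
g\in\cM(S),\quad |\hat g|=|\hat f|\ \text{ on }\Lambda
\qquad\Longrightarrow\qquad |\hat g|=|\hat f|\ \text{ on }\rd .
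\end{equation}
If $\Lambda$ has density $\rho$, then $\sigma=\rho/|S|$ is called the
\emph{oversampling ratio}. How large must it be?

The traditional answer treats $|\hat f|^2$ as an arbitrary function with
spectrum in $S-S$. For a cube this means doubling the sampling rate in
each coordinate, so that $\sigma=2^d$ \cite{bates,hayes}. Stable linear
sampling cannot do better, because of Landau's density
theorem \cite{landau}. Millane \cite{millane} observed that such data are
redundant in three dimensions. Miao, Sayre, and Chapman \cite{MSC} then
argued that a complex pixel carries two real unknowns and a sample gives
one real equation, so that
$$\sigma>2$$
should suffice regardless of the dimension. They supported this with
computations on pixel arrays, and the rule is now in general use in
coherent diffraction imaging. To our knowledge, \eqref{eq:1} has not been
proved for general objects in a cube at any ratio below $2^d$.

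The closest rigorous results are of three kinds. In $\bC^N$, generic
frames with $2N$ vectors determine almost every signal from the moduli of
its coefficients, and generic frames with $4N-4$ vectors determine every
signal \cite{BCE,CEHV}; the corresponding questions for the discrete
Fourier transform are studied in \cite{BE}. Real bandlimited functions
are determined up to sign by unsigned samples at twice the Nyquist rate
in one variable \cite{thakur}, and on sufficiently fine lattices in
several variables \cite{ADGT}. Finally, for the Gabor transform, where
all lattices fail, Grohs, Liehr, and Rathmair \cite{GLR} obtained
uniqueness from random perturbations of lattices, and uniformly discrete
uniqueness sets were found in \cite{DGLT}.

Three obstacles separate the counting argument from a proof of
\eqref{eq:1}.

(a) There are infinitely many unknowns and infinitely many equations, and
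the equations are quadratic.

(b) The equations need not be independent. On a square grid the rule is
false (Proposition~\ref{grid}).

(c) Random points remove the symmetry of the grid, but they satisfy no
sampling inequality on $\rd$ in general \cite{BG}. So uniqueness cannot
be deduced from stability.

We use the following two models of a \emph{random set of density $\rho$}.
\begin{itemize}
\item[(P)] $\Lambda$ is a Poisson process on $\rd$ with constant
intensity $\rho$.
\item[(J)] $\Lambda=\{\gamma+\zeta_\gamma:\gamma\in\Gamma\}$, where
$\Gamma$ is a lattice of density $\rho$ and the $\zeta_\gamma$ are
i.i.d.\ with a bounded, compactly supported probability density.
\end{itemize}
The jitter in (J) may be as small as we like, and then $\Lambda$ is
separated. For both models we prove that the threshold in \eqref{eq:1} is
$\sigma=2$. Above it, \eqref{eq:1} holds almost surely for each object
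(Theorem~\ref{main}). Below it, \eqref{eq:1} fails almost surely for a
blurred white noise (Theorem~\ref{speckle}).

The positive result rests on the idea of Bass and Gr\"ochenig
\cite{BG}. On a large cube, bandlimited functions lie exponentially close
to a space whose dimension is the volume of the cube times the measure of
the spectrum. An entropy bound for this space then turns a probability
estimate for one function into an estimate for a whole nonlinear class.
In \cite{BG} the class is covered by balls, and the outcome is a sampling
inequality at a large sampling rate. We measure instead the entropy of
the \emph{sublevel sets} of the functions in the class. This gives up the
inequality, but it recovers the exact number of real unknowns.

Section~2 contains the negative results, first for grids and then for
random sets. In Section~3 we state the positive result and discuss what
it leaves open. Section~4 is devoted to its proof.

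\section{Negative Results}

\subsection{Square grids}

We begin with the reason for using random frequencies.

\begin{prop}\label{grid}
Let $S=[0,1]^d$ and $\Lambda=a\bZ^d$ with $\sigma=a^{-d}<2^d$. Then
\eqref{eq:1} fails for a pair of smooth nonnegative functions.
\end{prop}

\begin{proof}
Since $1/a<2$, there are $u\ne v$ in $(0,1)$ with $u+v=1/a$. Let
$\varphi\geq0$ be a nonzero smooth function supported in $S$ close to the
origin. Put $f=\varphi+\varphi(\cdot-ue_1)$ and
$g=\varphi+\varphi(\cdot-ve_1)$. Then
$$|\hat f(\xi)|=2|\hat\varphi(\xi)\cos\pi u\xi_1|,\qquad
|\hat g(\xi)|=2|\hat\varphi(\xi)\cos\pi v\xi_1|.$$
These functions differ, but they agree when $\xi_1\in a\bZ$.
\end{proof}

\subsection{Random sets of low density}

In the rest of this section $\Gamma$ is the lattice of model (J), or
$\bZ^d$ in model (P), and $C$ is a bounded fundamental cell of $\Gamma$.
Translation by $\Gamma$ is a mixing action on the underlying probability
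space. It remains mixing if we attach i.i.d.\ labels to the points, or
adjoin an independent mixing random field. A random set is
\emph{equivariant} if it is translated along with the randomness. Its
\emph{intensity} is the expected number of its points in $C$, divided by
$|C|$.

The following lemma is a dimension count of the kind familiar from the
mass transport principle \cite{AL}.

\begin{lemma}\label{count}
Let $\Omega\subseteq\rd$ be compact. Let $\Pi$ be a locally finite
equivariant set of pairs $(\lambda,c)$, with $\lambda\in\rd$, $c\in\bC$,
$|c|=1$, and with intensity less than $2|\Omega|$. Then almost surely
there is a nonzero $w\in PW_\Omega$ such that
$$\re\big(\bar c\,w(\lambda)\big)=0\qquad\text{for all }(\lambda,c)\in\Pi.$$
In particular, if $\Omega=-\Omega$, then an equivariant set of points of
intensity less than $|\Omega|$ almost surely lies in the zero set of a
nonzero real-valued function in $PW_\Omega$.
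\end{lemma}

\begin{proof}
Regard $PW_\Omega$ as a real Hilbert space with inner product
$\langle v,w\rangle=\re\int v\bar w$. Its reproducing kernels satisfy
$\|K_\xi\|_2^2=|\Omega|$ and
$\langle w,cK_\xi\rangle=\re(\bar c\,w(\xi))$. For
$\nu=(\lambda,c)\in\Pi$ let $n_\nu$ be the number of elements of $\Pi$
located within distance $1$ of $\lambda$, and set
$v_\nu=n_\nu^{-1/2}cK_\lambda$. The weights $1/n_\nu$ have sum at most
$1$ over any ball of diameter $1$. By the Plancherel--P\'olya inequality,
the operator $\ell^2(\Pi,\bR)\to PW_\Omega$ that sends $e_\nu$ to $v_\nu$
is bounded. Let $U$ be the partial isometry in its polar decomposition
and $u_\nu=Ue_\nu$. These vectors are measurable and equivariant, and
$\|u_\nu\|_2\leq1$.

The event that no $w$ exists is invariant, so it has probability $0$ or
$1$. Suppose the latter. Then $U$ is onto, the $u_\nu$ form a Parseval
frame, and
$$\sum_\nu|u_\nu(\xi)|^2
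=\sum_\nu\big(\langle u_\nu,K_\xi\rangle^2+\langle u_\nu,iK_\xi\rangle^2\big)
=2|\Omega|.$$
Integrate over $C$ and use the invariance under $\Gamma$:
$$2|\Omega|\,|C|
=\sum_{\gamma\in\Gamma}\E\!\!\sum_{\nu:\,\lambda\in C+\gamma}\int_C|u_\nu|^2
=\E\!\!\sum_{\nu:\,\lambda\in C}\ \sum_{\gamma\in\Gamma}\int_{C-\gamma}|u_\nu|^2
\leq\E\#\{\nu:\lambda\in C\}.$$
This contradicts the bound on the intensity.

For the last statement use each point twice, with $c=1$ and $c=i$, and
take the real or the imaginary part of $w$.
\end{proof}

\begin{prop}\label{signneg}
Let $S=-S$ be compact and let $\Lambda$ be a random set of density
$\rho<2|S|$. Almost surely there are real-valued $u,v\in PW_S$ with
$|u|=|v|$ on $\Lambda$ and $u\neq\pm v$.
\end{prop}

\begin{proof}
Split $\Lambda$ into two sets by independent fair coin tosses. By
Lemma~\ref{count} they lie in the zero sets of nonzero real-valued
functions $w_1,w_2\in PW_S$. Take $u=w_1+w_2$ and $v=w_1-w_2$.
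\end{proof}

\subsection{Typical objects}

The functions in Proposition~\ref{signneg} depend on $\Lambda$. To show
that the ratio $2$ is needed in \eqref{eq:1}, we must exhibit an object
that is chosen independently of $\Lambda$.

Let $\Omega$ be compact with $|\Omega|>0$, let $W$ be complex white
noise, and define
$$X(\xi)=\int_\Omega e^{-2\pi ix\cdot\xi}\,dW(x).$$
This is a stationary complex Gaussian field with an entire extension to
$\bC^d$. It is mixing because its covariance tends to zero at infinity.

\begin{lemma}\label{nondeg}
Almost surely the following holds: if $w\in PW_\Omega$ and
$\re(\overline Xw)=0$ on $\rd$, then $w=0$.
\end{lemma}

\begin{proof}
For $\eta\in\bQ^{d-1}$ and $z\in\bC$ write $X_\eta(z)=X(z,\eta)$ and
$$k(z)=\E|X_\eta(z)|^2=\int_\Omega e^{4\pi x_1\im z}\,dx.$$
For an entire function $h$ let $h^*(z)=\overline{h(\bar z)}$. Almost
surely two properties hold for every $\eta$.

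First, $X_\eta$ and $X_\eta^*$ have no common zero. Indeed, Bulinskaya's
lemma \cite[Prop.~6.11]{AW} says that a $C^1$ random map from an open
subset of $\bR^m$ to $\bR^{m'}$, $m'>m$, whose values have locally
bounded densities, almost surely omits $0$. We apply it to $X_\eta$ on
$\bR$, and to the nondegenerate Gaussian vector
$(X_\eta(z),X_\eta(\bar z))$ on $\bC\setminus\bR$.

Second, the mean of $\big|\log(|X_\eta|/\sqrt k)\big|$ over the circle
$|z|=r$ stays bounded along some sequence $r\to\infty$. This follows from
Fatou's lemma, because the expectation of this mean is finite and does
not depend on $r$.

Now let $w=\hat u\neq0$ satisfy $\re(\overline Xw)=0$, and choose $\eta$
such that $w_\eta=w(\cdot,\eta)$ is not identically zero. From
$X_\eta^*w_\eta+X_\eta w_\eta^*=0$ we see that $w_\eta/X_\eta$ is entire.
By the Cauchy--Schwarz inequality, $|w_\eta|/\sqrt k\leq\|u\|_2$.
Moreover, this quotient tends to zero as $|\im z|\to\infty$, because the
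probability density $e^{4\pi x_1\im z}/k(z)$ on $\Omega$ concentrates on
slabs of vanishing measure. So the circular means of
$\log(|w_\eta|/\sqrt k)$ tend to $-\infty$. By the second property, the
circular means of $\log|w_\eta/X_\eta|$ tend to $-\infty$ along a
sequence. This is impossible for a nonzero entire function.
\end{proof}

Let $B_\kappa$ be the closed ball of radius $\kappa$ about $0$, and fix a
nonzero smooth function $\varphi$ supported in $B_\kappa$. Our object is
the blurred white noise
\begin{equation}\label{eq:obj}
f(x)=\int_\Omega\varphi(x-y)\,dW(y),\qquad \hat f=\hat\varphi\,X .
\end{equation}

\begin{tm}\label{speckle}
Suppose that $\Omega+B_{3\kappa}\subseteq S$. Let $\Lambda$ be a random
set of density $\rho<2|\Omega|$, independent of the object
\eqref{eq:obj}. Then almost surely there are smooth functions $g$,
supported in $S$ and arbitrarily close to $f$, such that
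$|\hat g|=|\hat f|$ on $\Lambda$ but not on $\rd$.
\end{tm}

If $|\partial S|=0$ and $\sigma<2$, then suitable $\Omega$ and $\kappa$
always exist: take for $\Omega$ a large compact subset of the interior of
$S$.

\begin{proof}
For $\xi\in\rd$ put $\ell_\xi(w)=\re\big(\overline{X(\xi)}w(\xi)\big)$.
For a set $\Lambda'$, let $V(\Lambda')$ be the real space of all
$w\in PW_\Omega$ with $\ell_\lambda(w)=0$ for $\lambda\in\Lambda'$.

\textit{Step 1: The linearized problem.} Almost surely $X$ has no zero on
$\Lambda$. Lemma~\ref{count} with $c=X(\lambda)/|X(\lambda)|$ shows that
$V(\Lambda)$ contains some $w_0\ne0$.

We claim that almost surely every $\lambda\in\Lambda$ admits
$h_\lambda\in V(\Lambda\setminus\{\lambda\})$ with
$\ell_\lambda(h_\lambda)=1$. By Lemma~\ref{nondeg} and real analyticity,
if $V(\Lambda')\neq\{0\}$, then the set of $\xi$ for which $\ell_\xi$
vanishes on $V(\Lambda')$ has measure zero. In model (J), condition on
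$X$ and on all points but one. The remaining point has an absolutely
continuous law, so it avoids this null set. In model (P), the Mecke
formula \cite[Thm.~4.1]{LP} shows that the expected number of exceptional
points is
$$\rho\int_{\rd}\bP\big(\ell_\xi\text{ vanishes on }V(\Lambda)\big)\,d\xi=0.$$
This proves the claim. We take $h_\lambda$ of minimal norm, which makes
the choice equivariant.

\textit{Step 2: Removal of bad points.} Call $\lambda$ good if
$\|h_\lambda\|_2\leq K$ and
$\dist(\lambda,\Lambda\setminus\{\lambda\})\geq1/K$. As $K\to\infty$, the
intensity of the bad points tends to zero. Fix $K$ such that it is less
than $|B_\kappa|$. By Lemma~\ref{count} there is a nonzero real-valued
$\beta\in PW_{B_\kappa}$ that vanishes at all bad points.

\textit{Step 3: Interpolation at the good points.} We pass from uniform
minimality to interpolation by enlarging the spectrum, as in \cite{OU}.
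Let $\psi\in PW_{B_\kappa}$ be a real-valued Schwartz function with
$\psi(0)=1$. For a real square-summable sequence $a$ indexed by the good
points, set
$$Ta=\sum_\lambda a_\lambda\,h_\lambda\,\psi(\cdot-\lambda).$$
The good points are separated and
$\|h_\lambda\|_\infty\leq K|\Omega|^{1/2}$. Hence $T$ is bounded from
$\ell^2$ to $PW_{\Omega+B_\kappa}$, and restriction to the good points is
bounded from that space to $\ell^2$. Since $\psi$ is real,
$\ell_\lambda(Ta)=a_\lambda$ for every good $\lambda$.

\textit{Step 4: The nonlinear problem.} For small real $t\neq0$ consider
$$a\longmapsto\Big(-\tfrac12\,\beta(\lambda)\,
\big|tw_0(\lambda)+Ta(\lambda)\big|^2\Big)_{\lambda\text{ good}} .$$
On the ball $\|a\|_2\leq|t|$ this map has norm $O(t^2)$ and Lipschitz
constant $O(|t|)$. So it has a fixed point $a$ with $\|a\|_2=O(t^2)$. Put
$w=tw_0+Ta$ and $\hat g=\hat\varphi\,(X+\beta w)$. Then $g$ is smooth and
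supported in $\Omega+B_{3\kappa}$, and $g\to f$ uniformly as $t\to0$.
Furthermore,
$$|\hat g(\xi)|^2-|\hat f(\xi)|^2
=|\hat\varphi(\xi)|^2\,\beta(\xi)\,
\big(2\ell_\xi(w)+\beta(\xi)|w(\xi)|^2\big).$$
At a bad point $\beta$ vanishes. At a good point the last factor vanishes
by the choice of $a$. On the other hand, there is a $\xi$ with
$\hat\varphi(\xi)\beta(\xi)\ell_\xi(w_0)\neq0$, since each factor is real
analytic and not identically zero. There the last factor equals
$2t\ell_\xi(w_0)+O(t^2)$, which is nonzero for small $t$.
\end{proof}

\section{A Positive Result: Oversampling by Two}

Section~2 found two causes of failure, the symmetry of a grid and a
shortage of equations. Once both are removed, the count of Miao, Sayre,
and Chapman is correct. In fact, the samples in an arbitrarily narrow
cone are enough.

\begin{tm}\label{main}
Let $S\subseteq\rd$ be compact, let $\Lambda$ be a random set of density
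$\rho$, and let $\cC\subseteq\rd$ be a nonempty open cone.

(i) Let $\rho>2|S|$ and $f\in\cM(S)$. Almost surely, every $g\in\cM(S)$
with $|\hat g|=|\hat f|$ on $\Lambda\cap\cC$ satisfies
$|\hat g|=|\hat f|$ on $\rd$.

(ii) If $\rho>4|S|$, then almost surely the same implication holds for
all pairs $f,g\in\cM(S)$ simultaneously.

(iii) Let $S=-S$ and $\rho>2|S|$. Almost surely, all real-valued
$u,v\in PW_S$ with $|u|=|v|$ on $\Lambda\cap\cC$ satisfy $u=\pm v$.
\end{tm}

By Theorem~\ref{speckle} and Proposition~\ref{signneg}, the constant $2$
is optimal in both (i) and (iii).

The classical factorization argument \cite{hayes,stef} now recovers the
object itself. Call an entire function on $\bC^d$ irreducible if its zero
divisor is a single irreducible hypersurface of multiplicity one.

\begin{cor}\label{object}
Let $\rho>2|S|$, and let $f\in\cM(S)$ be such that $\hat f$ is
irreducible. Almost surely, every $g\in\cM(S)$ with $|\hat g|=|\hat f|$
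on $\Lambda\cap\cC$ arises from $f$ by a translation, a unimodular
factor, and possibly a conjugate reflection.
\end{cor}

\begin{proof}
Write $F=\hat f$, $G=\hat g$, and $F^*(z)=\overline{F(\bar z)}$. By
Theorem~\ref{main}, $GG^*=FF^*$ on $\bC^d$. So $G$ has the divisor of $F$
or that of $F^*$. After a conjugate reflection we may assume that
$G=Fe^h$ with $h$ entire. An entire quotient of two functions of
exponential type in one variable has exponential type. Hence $h$ is
affine on every complex line through a point where $F\neq0$, and so $h$
is affine. Finally, $\re h=0$ on $\rd$.
\end{proof}

\subsection{Discussion and Open Problems}

1. For a cube, Theorem~\ref{main}(i) lowers the ratio from $4$ to $2$ in
the plane and from $8$ to $2$ in space. No regularity of $S$ is needed.
The null set in (i) depends on $f$, but the competitor $g$ may depend on
$\Lambda$. By Fubini's theorem, for any probability distribution on the
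objects, almost every $\Lambda$ works for almost every object.

2. We prove more than is stated. By Theorem~\ref{zeros} below, in (i) it
is enough that the two patterns agree on a subset of $\Lambda$ whose
upper density in the dilates of some cube exceeds $2|S|$. Thus the
samples in any bounded region, such as the shadow of a beam stop, may be
missing. If $\sigma>2$, a positive proportion of the others may be deleted
by an adversary. Errors of size $e^{-\epsilon|\lambda|}$ are harmless as
well.

3. We do not know the best constant in (ii). It lies between $2$ and $4$
when $|\partial S|=0$. The critical case $\sigma=2$ in (i) and (iii) is
also left open.

4. The computations in \cite{MSC} were done on exact grids. By
Proposition~\ref{grid}, the criterion cannot hold there for every object.
Whether it holds on an exact grid for almost every object is not decided
here.

5. Theorem~\ref{main} concerns uniqueness only. Its proof provides no
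reconstruction algorithm and no bound for the effect of noise of a fixed
size.

\section{Proof of Theorem~\ref{main}}

We will bound the number of random points at which a polynomial
expression in bandlimited functions can be exponentially small. Cubes are
closed and parallel to the axes, and $RQ=\{R\xi:\xi\in Q\}$.

\subsection{Approximation on a large cube}

In \cite{BG} the reduction to finite dimensions comes from the decay of
the eigenvalues of the time-frequency limiting operator \cite{widom}. As
our spectrum is an arbitrary compact set, we use a Gaussian cutoff and
periodization instead.

\begin{lemma}\label{approx}
Let $S$ be compact and nonempty, let $Q$ be a cube, and let $s>|S|$.
There is a $c>0$ such that for all large $R$ there is a complex space
$\cT_R$ of trigonometric polynomials with $1\le\dim\cT_R\leq s|RQ|$ and
$$\inf_{T\in\cT_R}\ \sup_{\xi\in RQ}|\hat f(\xi)-T(\xi)|
\leq e^{-cR}\|f\|\qquad\text{for all }f\in\cM(S).$$
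Here $\|f\|$ is the total variation norm.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $(1+2\kappa)^d|S+B_{2\kappa}|<s$. Let $l$ be the
side length of $RQ$, let $Q'$ be the concentric cube of side
$(1+\kappa)l$, and put $L=(1+2\kappa)l$. Define
$$Y=\{y\in L^{-1}\bZ^d:\dist(y,S)\leq\kappa\},\qquad
e_y(\xi)=e^{-2\pi iy\cdot\xi},$$
and let $\cT_R$ be the span of the $e_y$, $y\in Y$. For large $R$ we have
$1\le\#Y\leq L^d|S+B_{2\kappa}|\leq s|RQ|$.

Let $\chi$ be the convolution of the indicator function of $Q'$ with
$R^{-d/2}e^{-\pi|\xi|^2/R}$. Then $\chi\geq0$,
$\sum_{k\in\bZ^d}\chi(\xi+Lk)\leq1$, and
$|\hat\chi(x)|\leq L^de^{-\pi R|x|^2}$. The distance from $RQ$ to the
complement of $Q'$ is proportional to $R$. Therefore
$1-\chi\leq e^{-c_1R}$ on $RQ$ for some $c_1>0$ and all large $R$. By the
Poisson summation formula,
$$\sum_{k\in\bZ^d}(\chi e_x)(\xi+Lk)
=L^{-d}\sum_{y\in L^{-1}\bZ^d}\hat\chi(x-y)\,e_y(\xi).$$
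On $RQ$ the left side differs from $e_x(\xi)$ by at most $2e^{-c_1R}$.
If $x\in S$, the terms with $y\notin Y$ contribute at most
$$\sum_{|x-y|>\kappa}e^{-\pi R|x-y|^2}=O\big(L^de^{-\pi R\kappa^2/2}\big).$$
Thus $L^{-d}\sum_{y\in Y}\hat\chi(x-y)e_y$ approximates $e_x$ on $RQ$
within $e^{-cR}$, uniformly in $x\in S$. Now integrate with respect to
$df(x)$.
\end{proof}

This error has to be compared with the size of the function itself.

\begin{lemma}\label{small}
Let $H$ be a nonzero entire function of exponential type that is bounded
on $\rd$. For every cube $Q$ and every $c>0$,
$$\big|\{\xi\in RQ:|H(\xi)|<2e^{-cR}\}\big|=o(R^d)\qquad(R\to\infty).$$
\end{lemma}

\begin{proof}
Choose $\xi_0\in\rd$ with $H(\xi_0)\neq0$, and $A>0$ such that
$RQ\subseteq\xi_0+B_{AR}$ for $R\geq1$. For a unit vector $\theta$, the
function $h(t)=H(\xi_0+t\theta)$ is bounded, nonzero, and of exponential
type. Hence $\int\log^-|h(t)|\,(1+t^2)^{-1}\,dt<\infty$
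\cite[Ch.~III]{koosis}, and so $\int_0^{AR}\log^-|h|=o(R^2)$. By
Chebyshev's inequality, the set of $t\in[0,AR]$ with $|h(t)|<2e^{-cR}$
has length $o(R)$. Integrate in polar coordinates about $\xi_0$ and use
dominated convergence in $\theta$.
\end{proof}

\subsection{Entropy of sublevel sets}

A net of precision $e^{-cR}$ in the unit ball of $\cT_R$ has about
$\exp(R^{d+1})$ elements, which is too many for a union bound over
$O(R^d)$ points. We therefore count only the ways in which sublevel sets
can meet a finite set.

We use Warren's theorem \cite{warren}: \emph{$N\geq D$ real polynomials of
degree at most $n$ on $\bR^D$ take at most $(4enN/D)^D$ different sign
sequences at the points where none of them vanishes.} The same bound
holds for the number of sets $\{i:q_i(p)<0\}$, $p\in\bR^D$. To see this,
fix one $p$ for each such set and add a small positive constant to all
the polynomials $q_i$.

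The proof of the next lemma is the double sampling argument of Vapnik and
Chervonenkis \cite{VC}. We take a large second sample, as Koml\'os, Pach,
and Woeginger \cite{KPW} do for $\epsilon$-nets. This is what produces
the coefficient $1$ in front of $D$.

\begin{lemma}\label{entropy}
For $n\geq1$ and $0<\delta\leq1$ there is an integer $k$ with the
following property. Let $x_1,\dots,x_M$ be independent random points in
$\rd$. Let $q(\xi,p)$ be Borel in $\xi$ and a real polynomial of degree
at most $n$ in $p\in\bR^D$, and put $A_p=\{\xi:q(\xi,p)<0\}$. Then the
probability that some $p\in\bQ^D$ satisfies
\begin{equation}\label{eq:bad}
\sum_{j=1}^M\bP(x_j\in A_p)\leq\frac Mk\qquad\text{and}\qquad
\#\{j:x_j\in A_p\}\geq D+\delta M
\end{equation}
is at most $2^{1-M}$.
\end{lemma}

\begin{proof}
Let $t=\lceil D+\delta M\rceil$. We may assume that $t\leq M$. Form an
$M\times k$ array of independent points whose $j$-th row consists of
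copies of $x_j$, with $x_j$ itself in the first column. Denote the
probability in question by $\alpha$.

If \eqref{eq:bad} occurs, take the first such $p$ in a fixed enumeration.
Given the first column, the expected number of entries of the other
columns in $A_p$ is at most $M$. By Markov's inequality, the following
event thus has probability at least $\alpha/2$: some $A_p$ contains at
least $t$ entries of the first column and at most $3M$ entries in all.

The law of the array does not change if we permute each row uniformly and
independently. So fix the array and consider only these permutations. The
sets $A_p$ cut out at most
$$(4enkM/D)^D\leq(4nk)^De^M$$
different sets of entries. Consider one with $m_j$ entries in row $j$,
where $\sum m_j\leq3M$. By the inequality of the arithmetic and geometric
means, it contains at least $t$ entries of the first column with
probability at most
$$\sum_{\#J=t}\ \prod_{j\in J}\frac{m_j}{k}
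\leq2^M\Big(\frac{3M}{kt}\Big)^t\leq2^M\Big(\frac3{\delta k}\Big)^t.$$
Since $D\leq t\leq M$ and $t-D\geq\delta M$, we obtain
$$\frac\alpha2\leq\Big(\frac{24en}{\delta}\,k^{-\delta}\Big)^M.$$
For large $k$ the right side is at most $2^{-M}$.
\end{proof}

\subsection{Proof of the uniqueness theorem}

All three parts of Theorem~\ref{main} follow from one density estimate.
The bound depends on the number of unknown functions, but not on the
degree of the equation.

\begin{tm}\label{zeros}
Let $S$ be compact and nonempty, $f_0\in\cM(S)$, and $m\geq1$. Let $P$ be
a real polynomial in the real and imaginary parts of $m+1$ complex
variables, and let $\Lambda$ be a random set of any density $\rho>0$.
Almost surely the following holds. If $f_1,\dots,f_m\in\cM(S)$ and
$$H=P(\hat f_0,\hat f_1,\dots,\hat f_m)$$
is not identically zero, then for every cube $Q$ and every $\epsilon>0$
\begin{equation}\label{eq:dens}
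\limsup_{R\to\infty}
\frac{\#\{\lambda\in\Lambda\cap RQ:|H(\lambda)|\leq e^{-\epsilon R}\}}{|RQ|}
\leq2m|S|.
\end{equation}
\end{tm}

We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a cube $Q\subseteq\cC$. Almost surely
$\#(\Lambda\cap RQ)/|RQ|\to\rho$ as $R\to\infty$ through the integers. So
if $\rho>2m|S|$ and $H$ vanishes on $\Lambda\cap\cC$, then
\eqref{eq:dens} forces $H\equiv0$.

For (i) take $m=1$, $f_0=f$, and $P=|z_1|^2-|z_0|^2$. For (ii) take
$m=2$, $f_0=0$, and $P=|z_1|^2-|z_2|^2$. For (iii) take $m=1$, $f_0=0$,
$P=\re z_1^2$, and $\hat f_1=u+iv$. Then $(u-v)(u+v)=H\equiv0$, and one of
the two analytic factors vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
\textit{Step 1: Reductions.} If $Q$ lies in the interior of a cube $Q'$
and $\epsilon'<\epsilon$, then for large $R$ we have
$RQ\subseteq\lceil R\rceil Q'$ and
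$e^{-\epsilon R}\leq e^{-\epsilon'\lceil R\rceil}$. It is therefore enough
to consider integer $R$ and countably many $Q$ and $\epsilon$. Fix $Q$,
$\epsilon$, and a rational number $b>2m|S|$. We show that almost surely
the left side of \eqref{eq:dens} is at most $b$ for all admissible
$f_1,\dots,f_m$.

\textit{Step 2: A deterministic family of sets.} Choose $s>|S|$ with
$2ms<b$, and let $c$ and $\cT_R$ be given by Lemma~\ref{approx}. Put
$$\tau=e^{-\min(c,\epsilon)R/2},\qquad D=2m\dim\cT_R\leq2ms|RQ|.$$
After choosing a basis of $\cT_R$, a vector $p\in\bR^D$ describes $m$
elements $T_1,\dots,T_m$ of $\cT_R$. Define
$$H_p=P(\hat f_0,T_1,\dots,T_m),\qquad
A_p=\{\xi\in RQ:|H_p(\xi)|<\tau\}.$$
These sets have the form required in Lemma~\ref{entropy}, with
$q=H_p^2-\tau^2$ on $RQ$ and $q=1$ elsewhere. The degree of $q$ in $p$ is
at most $2\deg P$.

\textit{Step 3: Small sets of the family contain few points.} In model
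(J), let $x_1,\dots,x_M$ be those points $\gamma+\zeta_\gamma$ that fall
in $RQ$ with positive probability. In model (P), condition on
$M=\#(\Lambda\cap RQ)$ and let $x_1,\dots,x_M$ be the independent uniform
points of $\Lambda\cap RQ$. In both cases
$$\tfrac12\rho|RQ|\leq M\leq2\rho|RQ|$$
for large $R$, apart from an event of probability $O(e^{-c'R^d})$,
$c'>0$, in model (P). There is also a constant $K$, independent of $R$,
such that
$$\sum_{j=1}^M\bP(x_j\in A)\leq KM\frac{|A|}{|RQ|}
\qquad\text{for all Borel sets }A\subseteq RQ.$$
In model (P) this holds with $K=1$. In model (J) it holds because the
$\Gamma$-periodization of the density of $\zeta_\gamma$ is bounded.

Apply Lemma~\ref{entropy} with $\delta=\min\{1,(b-2ms)/(2\rho)\}$, so
that $D+\delta M\leq b|RQ|$. The exceptional probabilities are summable
over $R$. By the Borel--Cantelli lemma, almost surely, for all large $R$
and all $p\in\bQ^D$,
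\begin{equation}\label{eq:few}
|A_p|\leq\frac{|RQ|}{kK}\qquad\Longrightarrow\qquad
\#(\Lambda\cap A_p)<b|RQ|.
\end{equation}
This event does not involve $f_1,\dots,f_m$.

\textit{Step 4: Conclusion.} Assume that this event occurs, and let
$f_1,\dots,f_m\in\cM(S)$ be such that $H\not\equiv0$. By
Lemma~\ref{approx} there is a $p\in\bQ^D$ with
$$|\hat f_i-T_i|\leq(\|f_i\|+1)e^{-cR}\quad\text{on }RQ,\qquad i=1,\dots,m.$$
The functions $\hat f_i$ are bounded and $P$ is Lipschitz on bounded
sets. Hence for large $R$ we have $|H-H_p|<\tau/2$ on $RQ$, and also
$e^{-\epsilon R}<\tau/2$. Consequently
$$\{\xi\in RQ:|H(\xi)|\leq e^{-\epsilon R}\}\subseteq A_p
\subseteq\{\xi\in RQ:|H(\xi)|<2\tau\}.$$
The function $H$ is bounded on $\rd$ and extends to an entire function of
exponential type. By Lemma~\ref{small}, the set on the right has measure
$o(R^d)$. So \eqref{eq:few} applies for all large $R$, and the set on the
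left contains fewer than $b|RQ|$ points of $\Lambda$. Letting $b$
decrease to $2m|S|$ completes the proof.
\end{proof}

\end{document}
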